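\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dfc}{def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Optimal quantifier bounds]{Optimal quantifier bounds in parametric expansions of Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodrick showed that if Presburger arithmetic is expanded by scalars from a ring $R$ of integer-valued functions, then all quantifiers can be bounded by elements of $R$. We determine exactly which rings $B$ can supply the bounds instead, when integer division and auxiliary scalars are allowed. The answer is a condition on the lattices defined over $R$, or equivalently a bound on shatter functions. If $R=B[u]$ for an arbitrary function $u$, then $B$ always suffices and no auxiliary scalars are needed. In particular, in Presburger arithmetic with $k$ parameters the quantifiers need only range up to the \emph{second largest} parameter, and this is optimal up to a power.
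\end{abstract}

\maketitle

\section{Introduction}

This paper asks how large the quantified variables must be in a definition of one of the following families. Throughout, $X$ is a nonempty set of parameters, and a \emph{ring} is a subring of $\Z^X$ containing the constant functions.

\begin{definition}
Let $R$ be a ring. An \emph{$R$-parametric Presburger family} is a family $\{S_t : t\in X\}$ of subsets of $\Z^d$ obtained from inequalities
$$\alpha_1(t)x_1+\dots+\alpha_n(t)x_n\le \alpha_0(t)\qquad(\alpha_i\in R)$$
by finitely many Boolean operations and projections.
\end{definition}

The main theorem of Goodrick's paper \cite{G} says that such a family can always be defined, with the help of divisibility predicates, using only quantifiers bounded by elements of $R$. For $R=\Z[t]$ this was a step in the proof that $|S_t|$ is eventually quasi-polynomial \cite{BGW}. Goodrick conjectured that for $\Z[t]$ the quantifiers disappear altogether once integer division is in the language, and Mansutti and Starchak \cite{MS} proved this. For two or more parameters there are strong negative results \cite{GP,BGNW}, and as far as we know the bounds of \cite{G} have not been improved. We find the best possible bounds for every $R$.

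We use the languages of \cite{G}.

\begin{definition}
Let $R$ be a ring.
\begin{enumerate}
\item $\cL_R$ consists of $0,1,+,-,<$ and, for each $\alpha\in R$, the function $x\mapsto\alpha(t)x$.
\item $\cL_R^+$ adds to $\cL_R$ the predicates $D_\alpha(x)$, meaning that $\alpha(t)$ is nonzero and divides $x$.
\item $\cL_R'$ adds to $\cL_R$ the functions $x\mapsto\lfloor x/|\alpha(t)|\rfloor$, with value $0$ if $\alpha(t)=0$.
\end{enumerate}
\end{definition}

Here is the main result.

\begin{thm}\label{main}
For any rings $R$ and $B$, the following are equivalent.
\begin{enumerate}
\item Every $\cL_R^+$-formula is equivalent to an $\cL'_{\Z^X}$-formula with $B$-bounded quantifiers.
\item For every $\cL_R^+$-formula $\varphi(x;p)$ there are $\rho\in B$ and $D\in\N$ such that its shatter function satisfies $\pi_{\varphi,t}(m)\le\rho(t)m^D$ for all $t\in X$ and $m\ge1$.
\item $R$ is $B$-thin.
\end{enumerate}
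\end{thm}

The terms are defined in Section 2. Roughly, $R$ is $B$-thin if, for each lattice defined over $R$, the lattice-free boxes of nearly maximal volume have only boundedly many shapes, up to factors bounded in $B$. This is a higher-dimensional form of a restriction on continued fractions.

Condition (1) permits scalars from outside $R$, so the theorem rules out smaller bounds no matter which scalars are added. In the following situation the bounds can be lowered with no new scalars at all.

\begin{thm}\label{adjoin}
Let $B$ be a ring, let $u:X\to\Z$ be any function, and let $R=B[u]$. Then every $\cL_R^+$-formula is equivalent to an $\cL_R'$-formula with $B$-bounded quantifiers.
\end{thm}

The case $u=0$ gives Goodrick's theorem, and the case $B=\Z$, $u=t$ gives the quantifier elimination of Mansutti and Starchak. For a new case take $X=\N$ and $R=\Z[t,2^t]$. The bounds from \cite{G} are then exponential in $t$, while those from Theorem~\ref{adjoin} are polynomial. For polynomial rings we obtain the following, where $F_j$ is the $j$th Fibonacci number.

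\begin{cor}\label{second}
Let $k\ge2$, $X=\Z^k$ and $R=\Z[t_1,\dots,t_k]$. Let $\mu(t)$ be the second largest of $|t_1|,\dots,|t_k|$, counted with multiplicity.
\begin{enumerate}
\item Every $\cL_R^+$-formula is equivalent to an $\cL_R'$-formula whose quantified variables all range over $\{0,\dots,\mu(t)+1\}$.
\item Suppose that $\beta:X\to\N$ can replace $\mu+1$ in (1), even with $\cL'_{\Z^X}$ in place of $\cL_R'$. Then there is $c>0$ such that $\beta(t)\ge\mu(t)^c$ at $t=(F_{j+1},F_j,0,\dots,0)$ for all large $j$.
\end{enumerate}
\end{cor}

The case $B=\Z$ of Theorem~\ref{main} concerns full quantifier elimination, and here the criterion has a classical form. Let $G$ be a nonsingular integer matrix. A nonzero integer vector $v$ is a \emph{relative minimum} of $G$ if no nonzero integer vector $d$ satisfies $|Gd|\le|Gv|$ and $|Gd|\neq|Gv|$. Absolute values and inequalities of vectors are always taken coordinatewise.

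\begin{thm}\label{qe}
For any ring $R$, the following are equivalent.
\begin{enumerate}
\item Every $\cL_R^+$-formula is equivalent to a quantifier-free $\cL'_{\Z^X}$-formula.
\item Every $\cL_R^+$-formula has VC-dimension bounded independently of $t$.
\item Every $\cL_R^+$-formula is equivalent to an existential $\cL_R$-formula with constants from $\Z^X$.
\item For every square matrix $G$ over $R$, the number of relative minima of $G(t)$ is bounded on $\{t:\det G(t)\ne0\}$.
\end{enumerate}
\end{thm}

These conditions hold for $\Z[t,(t^t)!]$ and fail for $\Z[2^t,3^t]$; see Examples~\ref{tower} and~\ref{cf}.

The proof in \cite{G} follows Cooper \cite{Cooper} and treats one variable at a time, searching for a witness in an interval as long as a product of coefficients. We treat a block of variables at once and search in a reduced basis of a lattice. The size of the coefficients then plays no role. What matters is how many different bases are needed.

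Section 2 gives the definitions and discusses earlier work. Section 3 contains the proofs.

\section{$B$-bounded quantifiers and $B$-thin rings}

Letters such as $x,y,z,p$ may denote tuples, which we treat as column vectors. A formula is evaluated in $\Z$ after fixing $t\in X$, and we drop $t$ from the notation when it is fixed. Two formulas are \emph{equivalent} if they define the same set for every $t$. Since $D_\alpha(x)$ is equivalent to $\alpha\ne0\wedge\exists y\,(\alpha y=x)$, every $\cL_R^+$-formula is equivalent to an $\cL_R$-formula.

\begin{definition}
A quantifier is \emph{$B$-bounded} if it has the form $\exists z\,[0\le z\le\rho(t)\wedge\cdots]$ or $\forall z\,[0\le z\le\rho(t)\to\cdots]$ with $\rho\in B$.
\end{definition}

By shifting $z$ we may also use ranges $|z|\le\rho(t)$. Finitely many $\rho_i\in B$ are dominated in absolute value by $1+\sum\rho_i^2\in B$, so we take all upper bounds from $B$ to be positive. A $\Z$-bounded quantifier is a finite disjunction or conjunction.

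\begin{definition}
Let $\varphi(x;p)$ be a formula and let $t\in X$. The \emph{trace} of $x$ on a set $P$ of integer tuples is $\{p\in P:\varphi(x;p)\text{ holds at }t\}$. The \emph{shatter function} $\pi_{\varphi,t}(m)$ is the largest number of distinct traces on a set $P$ with $|P|\le m$. The \emph{VC-dimension} of $\varphi$ at $t$ is the supremum of those $m$ with $\pi_{\varphi,t}(m)=2^m$.
\end{definition}

\begin{definition}
Let $\Lambda\subseteq\R^n$ be a lattice of full rank, and put $\eps_n=8^{-n(n-1)/2}$. A \emph{box} is a vector $w\in\R_{>0}^n$. It is \emph{empty} if no nonzero $\xi\in\Lambda$ satisfies $|\xi|<w$. It is \emph{tight} if it is empty and
$$w_1\cdots w_n\ge\eps_n\det\Lambda.$$
The \emph{distance} between boxes $w$ and $w'$ is the largest of the ratios $w_i/w_i'$ and $w_i'/w_i$. For a nonsingular integer matrix $G$, these notions refer to $\Lambda=G\Z^n$.
\end{definition}

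We use Minkowski's two theorems \cite{Cassels} in the following form.
\begin{itemize}
\item[(M1)] An empty box satisfies $w_1\cdots w_n\le\det\Lambda$.
\item[(M2)] If $w$ is tight, then there are $n$ linearly independent $\xi\in\Lambda$ with $|\xi|\le w/\eps_n$.
\end{itemize}
For (M2), note that the successive minima of $\{\xi:|\xi|\le w\}$ are at least $1$, and their product is at most $\det\Lambda/(w_1\cdots w_n)\le1/\eps_n$.

\begin{definition}\label{thin}
$R$ is \emph{$B$-thin} if for every square matrix $G$ over $R$ there are $N\ge2$ and $\rho\in B$ with this property: whenever $\det G(t)\ne0$, among any $N$ tight boxes for $G(t)$ there are two at distance at most $\rho(t)$.
\end{definition}

\begin{example}\label{cf}
Let $a,b\in R$ and $G=\left(\begin{smallmatrix}1&0\\a&-b\end{smallmatrix}\right)$. Fix $t$ at which $a$ and $b$ are positive and coprime. Write $a/b=[a_0;a_1,\dots,a_\ell]$ as the Euclidean algorithm gives it, with convergents $p_i/q_i$, and put $r_i=|aq_i-bp_i|$. For $0\le i<\ell$, the standard facts on convergents are
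$$q_i\le q_{i+1},\qquad r_{i+1}<r_i<b,\qquad q_{i+1}r_i+q_ir_{i+1}=b,$$
and $|aq-bp|\ge r_i$ for all integers $p,q$ with $0<|q|<q_{i+1}$. So the box $(q_{i+1},r_i)$ is empty and $q_{i+1}r_i\ge b/2$, which makes it tight. Since $q_{i+2}\ge2q_i$, equally spaced indices give $N$ tight boxes with pairwise distances at least $2^{\lfloor\ell/(2N)\rfloor}$. Hence any $N$ and $\rho$ as in Definition~\ref{thin} satisfy
\begin{equation}\label{length}
\rho(t)\ge2^{\lfloor\ell/(2N)\rfloor}.
\end{equation}
For instance, Pourchet proved that the length of the continued fraction of $(3/2)^t$ tends to infinity (see \cite{CZ}). So $\Z[2^t,3^t]$, with $X=\N$, is not $\Z$-thin.
\end{example}

\subsection{Comparison with previous work}

Results close to Goodrick's theorem were proved earlier by Weispfenning \cite{W} and by Lasaruk and Sturm \cite{LS}. In all three the bounds involve all the coefficients of the quantified variables. To recover the exact statement of \cite{G} from Theorem~\ref{adjoin}, take $u=0$ and remove the divisions from the inside out, distinguishing cases by the signs of the divisors. If an integer-valued term equals $s/\gamma$, with $s$ an $\cL_R$-term and $\alpha,\gamma>0$, then its integer quotient by $\alpha$ is $(s-\gamma z)/(\alpha\gamma)$ for the unique $0\le z<\alpha$ satisfying $D_{\alpha\gamma}(s-\gamma z)$. One then clears denominators.

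The closest predecessor of Theorem~\ref{adjoin} is \cite{MS}. Its proof first bounds the variables and then, as in \cite{BGW}, expands them in base $t$. That paper also proves complexity bounds, such as membership in NP for the existential fragment, which we do not address. Earlier, Glivick\'y \cite{Gl} proved elimination theorems for a single nonstandard scalar and for modules over certain ordered rings in which the Euclidean algorithm terminates.

On the negative side, Glivick\'y and Pudl\'ak \cite{GP} constructed a model with two scalars that has the independence property, and showed that the theory of two scalars is not model complete. Nguyen and Pak \cite{NP} constructed short Presburger formulas of large VC-dimension. Both constructions design a continued fraction for the purpose, whereas our lower bound applies to every ring that is not thin. Bogart, Goodrick, Nguyen and Woods \cite{BGNW} showed that, unless $\mathrm P=\mathrm{NP}$, two-parametric Presburger arithmetic has no quantifier elimination with polynomial-time predicates. Corollary~\ref{second}(2) concerns a narrower class of languages, but it is quantitative and unconditional. Corollary~\ref{second}(1) shows that their hardness needs two large parameters, since a fixed formula can be evaluated in time polynomial in $\mu(t)$ and the bit length of the input.

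The paper \cite{GP} ends by asking for the strongest elimination result with several scalars, and for a characterization of the models whose theories are NIP or model complete. Theorem~\ref{main} addresses the first question. Remark~\ref{ultra} answers the second for ultraproducts of standard models, with constants named in the case of model completeness.

Several ingredients of our proofs come from elsewhere. Testing a short list of rounded candidate solutions is the method of Kannan \cite{K} and of Eisenbrand and Shmonin \cite{ES} in parametric integer programming, and our rounding map is Babai's \cite{Ba}. The reflection argument in Lemma~\ref{witness} is the one used by Hayes and Larman \cite{HL} for vertices of integer hulls. Lemma~\ref{extend} is a variant of Margulis's result that every diagonal orbit of unimodular lattices meets a fixed compact set \cite[Appendix]{TW}. Lemma~\ref{lower} imitates Ostrowski numeration, which Hieronymi \cite{H} used for definability. The descent on determinants in Lemma~\ref{reduce} is modeled on that of Ash and Rudolph \cite{AR}. Lattice reduction over $\Z[t]$, for the Euclidean norm, was developed in \cite{LLL}.

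\section{Proofs of Theorems~\ref{main}, \ref{adjoin} and \ref{qe}}

We first prove Theorem~\ref{main}. Lemmas~\ref{extend} to~\ref{induct} bound the quantifiers, and Lemmas~\ref{upper} and~\ref{lower} give the converse. The other results then follow in two subsections.

\begin{lem}\label{extend}
If $w$ is an empty box for $\Lambda\subseteq\R^n$, then there is a tight box $w'\ge4^{1-n}w$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ take $w'=\det\Lambda$. For $n>1$, rescale the axes so that $w=(1,\dots,1)$. Let $v$ be a shortest nonzero vector of $\Lambda$ in the maximum norm, and let $\lambda\ge1$ be its length. We may assume $v_1=\lambda$. Project along $v$ onto $\{0\}\times\R^{n-1}$ by $\xi\mapsto\xi^*=\xi-(\xi_1/\lambda)v$. This changes each coordinate by at most $|\xi_1|$. On $\Lambda$ its kernel is $\Z v$, and its image $\Lambda^*$ is a lattice of determinant $\det\Lambda/\lambda$.

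Every nonzero point of $\Lambda^*$ is $\xi^*$ for some nonzero $\xi\in\Lambda$ with $|\xi_1|\le\lambda/2$, so it has length at least $\lambda/2$. By induction $\Lambda^*$ has a tight box $(w_2'',\dots,w_n'')$ with $w_i''\ge4^{2-n}\lambda/2$. Put
$$w_1'=4^{1-n}\lambda,\qquad w_i'=w_i''/2\ge w_1'\quad(i\ge2).$$
If $\xi\in\Lambda$ and $|\xi|<w'$, then $|\xi_i^*|<w_i'+w_1'\le w_i''$ for $i\ge2$. Thus $\xi\in\Z v$, and $|\xi_1|<\lambda$ forces $\xi=0$. So $w'$ is empty. Finally, $\prod w_i'\ge8^{1-n}\eps_{n-1}\det\Lambda=\eps_n\det\Lambda$.
\end{proof}

The next definition records which scalars the elimination uses.

\begin{definition}\label{frames}
Let $S$ be a ring containing $R$ and $B$. We say that $R$ \emph{has $B$-frames in $S$} if for every $n$ and every $n\times n$ matrix $G$ over $R$ there are $\rho\in B$ and a finite set $\cF$ of $n\times n$ matrices over $S$ with the following property. Whenever $\det G(t)\ne0$ and $w$ is tight for $G(t)$, some $U\in\cF$ satisfies $\det U(t)\ne0$ and
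$$|G(t)v|\le\rho(t)w\quad\text{for every column $v$ of $U(t)$.}$$
\end{definition}

\begin{lem}\label{thinframes}
If $R$ is $B$-thin, then $R$ has $B$-frames in $\Z^X$.
\end{lem}

\begin{proof}
Given $G$, take $N$ and $\rho$ from Definition~\ref{thin}. For each $t$ with $\det G(t)\neq0$, choose a maximal list $w^1,w^2,\dots$ of tight boxes with pairwise distances greater than $\rho(t)$. It has fewer than $N$ entries. By (M2), choose a nonsingular integer matrix $U_j(t)$ whose columns $v$ satisfy $|G(t)v|\le w^j/\eps_n$. Put $U_j(t)=0$ wherever it is still undefined. By maximality, every tight $w$ satisfies $w^j\le\rho(t)w$ for some $j$. So $\{U_1,\dots,U_N\}$ and $\rho/\eps_n\in B$ are as required.
\end{proof}

Through Lemma~\ref{induct}, we assume that $R$ has $B$-frames in $S$. We know nothing about matrices over $S$, so the new scalars must be kept away from the variables that are still to be eliminated.

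\begin{definition}
A formula $\varphi(x)$ is \emph{separated} if it is built from inequalities $\ell(x)\le\sigma(z)$ by Boolean operations and $B$-bounded quantifiers over the variables $z$. Here $\ell$ is a linear form over $R$, possibly zero, and $\sigma$ is an $\cL_S'$-term in $z$ alone. The tuples $x$ and $z$ are disjoint, and no variable of $z$ is free in $\varphi$.
\end{definition}

Fix a separated formula $\varphi(x,y)$, where $y=(y_1,\dots,y_n)$ and $n\ge1$. List its inequalities, together with the $n$ inequalities $y_j\le0$, as
\begin{equation}\label{atoms}
g_iy+h_ix\le\sigma_i(z)\qquad(1\le i\le m),
\end{equation}
where $g_i$ and $h_i$ are row vectors over $R$. Let $\rho_0\in B$ dominate all the quantifier bounds in $\varphi$, and let $Z$ be the set of tuples $z$ with entries in $\{0,\dots,\rho_0(t)\}$. For an $n$-element set $I\subseteq\{1,\dots,m\}$, let $G_I$ and $H_I$ be the matrices with rows $g_i$ and $h_i$ for $i\in I$. For $\zeta=(z^i)_{i\in I}\in Z^I$, put $b_I(\zeta)=(\sigma_i(z^i))_{i\in I}$.

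\begin{lem}\label{witness}
Fix $t$ and $x$ such that $\exists y\,\varphi(x,y)$ holds. Then there are a witness $y$, a set $I$ with $\det G_I\ne0$, a tight box $w$ for $G_I$, and $\zeta\in Z^I$ such that
$$|G_Iy+H_Ix-b_I(\zeta)|\le n4^nw.$$
\end{lem}

\begin{proof}
Choose a witness $y$ minimizing $f(y)=\sum_j\sqrt{|y_j|}$. This is possible because the sublevel sets of $f$ in $\Z^n$ are finite. Put
$$s_i=\min_{z\in Z}\left|g_iy+h_ix-\sigma_i(z)-\tfrac12\right|\ge\tfrac12,$$
and let $z^i$ attain the minimum.

Suppose that a nonzero $d\in\Z^n$ satisfies $|g_id|<s_i$ for all $i$. Then for every $z\in Z$, each inequality in \eqref{atoms} has the same truth value at $y+d$ and $y-d$ as at $y$. So $y\pm d$ are witnesses lying in a common closed orthant with $y$. As $f$ is strictly concave on that orthant, $f(y+d)+f(y-d)<2f(y)$. This contradicts the choice of $y$, so there is no such $d$.

The rows $g_i/s_i$ span $\R^n$, because the list includes $y_j\le0$. Choose $I$ to maximize $|\det(g_i/s_i)_{i\in I}|$. By Cramer's rule, every row $g_i/s_i$ is a combination of those indexed by $I$ with coefficients in $[-1,1]$. Hence $|g_id|<s_i/n$ for $i\in I$ implies $|g_id|<s_i$ for all $i$, and the box $(s_i/n)_{i\in I}$ is empty for $G_I$. Lemma~\ref{extend} gives a tight box $w$ with $s_i\le n4^{n-1}w_i$ for $i\in I$. Now $|g_iy+h_ix-\sigma_i(z^i)|\le2s_i\le n4^nw_i$.
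\end{proof}

\begin{lem}\label{test}
There are finitely many triples $(\chi_\nu,\varphi_\nu,\tau_\nu)$, with $\chi_\nu(x,y)$ and $\varphi_\nu(x,y)$ separated formulas and $\tau_\nu(x)$ a tuple of $\cL_S'$-terms, such that for all $t$ and $x$:
\begin{enumerate}
\item $\chi_\nu(x,\tau_\nu(x))$ holds for each $\nu$;
\item if $y^\nu\in\Z^n$ satisfies $\chi_\nu(x,y^\nu)$ for each $\nu$, then
$$\exists y\,\varphi(x,y)\iff\bigvee_\nu\varphi_\nu(x,y^\nu).$$
\end{enumerate}
\end{lem}

\begin{proof}
For each $I$, let $\cF_I$ be given by Definition~\ref{frames} for $G_I$. We may use one $\rho$ for all $I$. Put $\rho_1=n4^n+2n\rho$ and $\rho_2=n!\,\rho_1^n$, both in $B$. The indices are the pairs $\nu=(I,U)$ with $U\in\cF_I$.

For such a pair write $G,H,b$ for $G_I,H_I,b_I$, and let $\Delta=\det(GU)$. Define tuples of $\cL_S'$-terms
$$r(\xi)=U\left\lfloor\frac{\Delta\adj(GU)\,\xi}{\Delta^2}\right\rfloor,\qquad
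\delta(e)=\left\lfloor\frac{(\det U)\,Ue}{(\det U)^2}\right\rfloor,\qquad
\gamma=\sum_{j=1}^n|Gv_j|,$$
where $v_1,\dots,v_n$ are the columns of $U$. The last tuple consists of closed terms, since $|\alpha|=\lfloor\alpha^2/|\alpha|\rfloor$. If $\Delta\ne0$, then $r(\xi)=U\lfloor(GU)^{-1}\xi\rfloor$, and so
\begin{equation}\label{round}
|Gr(\xi)-\xi|\le\gamma\qquad\text{for all }\xi\in\Z^n.
\end{equation}
Let $\tau_\nu(x)=r(-Hx)$, and define
\begin{align*}
\chi_\nu(x,y)&:\quad\Delta=0\ \vee\ |Gy+Hx|\le\gamma,\\
\varphi_\nu(x,y)&:\quad\exists\zeta\in Z^I\ \exists e\in[-\rho_2,\rho_2]^n\quad\varphi\bigl(x,\;y+r(b(\zeta))+\delta(e)\bigr),
\end{align*}
with fresh integer variables $\zeta,e$. Both formulas are separated, once the terms in $\zeta$ and $e$ are moved to the right side of each inequality. Statement (1) follows from \eqref{round}, and the implication $\Leftarrow$ in (2) is immediate.

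For $\Rightarrow$, take $y,I,w,\zeta$ from Lemma~\ref{witness}. Choose a nonsingular $U\in\cF_I$ with $|Gv_j|\le\rho w$ for all $j$, and let $\nu=(I,U)$. Then $\Delta\ne0$ and $\gamma\le n\rho w$. The integer vector $d=y-y^\nu-r(b(\zeta))$ satisfies
$$Gd=\bigl(Gy+Hx-b(\zeta)\bigr)-\bigl(Gy^\nu+Hx\bigr)-\bigl(Gr(b(\zeta))-b(\zeta)\bigr),$$
so $|Gd|\le n4^nw+2\gamma\le\rho_1w$. Put $e=\adj(U)d$. Then $Ue=(\det U)d$, so $\delta(e)=d$. By Cramer's rule and (M1),
$$|e_j|=\frac{|\det(Gv_1,\dots,Gv_{j-1},Gd,Gv_{j+1},\dots,Gv_n)|}{|\det G|}\le\frac{n!\,\rho_1^n\prod_i w_i}{|\det G|}\le\rho_2.$$
Since $y=y^\nu+r(b(\zeta))+\delta(e)$ is a witness, $\varphi_\nu(x,y^\nu)$ holds.
\end{proof}

\begin{lem}\label{induct}
Every $\cL_R^+$-formula is equivalent both to a formula $\exists y\,\varphi(x,y)$ with $\varphi$ separated, and to an $\cL_S'$-formula with $B$-bounded quantifiers.
\end{lem}

\begin{proof}
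Consider the class of formulas equivalent to one of the first kind, allowing dummy variables in $y$. It contains the atomic $\cL_R$-formulas and is closed under $\wedge$ and $\exists$. It is closed under negation too, because by Lemma~\ref{test} the formula $\neg\exists y\,\varphi(x,y)$ is equivalent to
$$\bigwedge_\nu\exists y\,\bigl[\chi_\nu(x,y)\wedge\neg\varphi_\nu(x,y)\bigr].$$
This proves the first assertion. By the same lemma, $\exists y\,\varphi(x,y)$ is equivalent to $\bigvee_\nu\varphi_\nu(x,\tau_\nu(x))$, which proves the second.
\end{proof}

We turn to the converse.

\begin{lem}\label{upper}
If $\varphi(x;p)$ is an $\cL'_{\Z^X}$-formula with $B$-bounded quantifiers, then there are $\rho\in B$ and $D\in\N$ with $\pi_{\varphi,t}(m)\le\rho(t)m^D$ for all $t$ and all $m\ge1$.
\end{lem}

\begin{proof}
Let $z$ list the bound variables, taken distinct from $x$ and $p$, and write $v=(p,z)$. A \emph{comparison} is a relation $f(x)\le g(v)$, where $f$ and $g$ are arbitrary integer-valued functions. Finitely many comparisons divide the pairs $(x,v)$ into \emph{cells} according to their truth values.

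We claim that for each term and each $t$ there is a list of comparisons, of length bounded independently of $t$, such that on each cell the term has the form $f(x)+g(v)$. This holds for variables and constants, and it is preserved by sums and scalar multiples. For division by an integer $a>0$, note that
$$\left\lfloor\frac{f(x)+g(v)}a\right\rfloor-\left\lfloor\frac{f(x)}a\right\rfloor-\left\lfloor\frac{g(v)}a\right\rfloor$$
is $1$ if $a-(f(x)\bmod a)\le g(v)\bmod a$, and is $0$ otherwise. So one more comparison per cell suffices, and the claim follows by induction.

Two further comparisons per cell decide an atomic formula. Hence there is $D$ such that, for each $t$, some $D$ comparisons $f_i(x)\le g_i(p,z)$ determine all atomic subformulas of $\varphi$. The tuple $z$ ranges within a set $Z=\{0,\dots,\rho_0(t)\}^k$ with $\rho_0\in B$. The trace of $x$ on $P$ is therefore determined by the position of each $f_i(x)$ among the numbers $g_i(p,z)$ with $p\in P$ and $z\in Z$. If $|P|\le m$, there are at most $(m|Z|+1)^D\le(2|Z|)^Dm^D$ possibilities, and $(2|Z|)^D\in B$.
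\end{proof}

\begin{lem}\label{lower}
If condition (2) of Theorem~\ref{main} holds for all existential $\cL_R$-formulas, then $R$ is $B$-thin.
\end{lem}

\begin{proof}
We show that many distant tight boxes yield a numeration system whose digits can all be read by one formula. Let $G$ be an $n\times n$ matrix over $R$ with rows $g_i$. For $J\subseteq\{1,\dots,n\}$ define
\begin{align*}
\kappa_J(x,y,a)&:\quad\bigwedge_{i\in J}|g_iy|\le a_i\ \wedge\ \bigwedge_{i\notin J}|g_i(x-y)|\le a_i,\\
\psi_J(x;a,a',e)&:\quad\exists y\,\bigl[\kappa_J(x,y,a)\wedge\kappa_J(x,y+e,a')\bigr].
\end{align*}
Choose $\rho\in B$ and $D$ so that $\rho(t)m^D$ bounds the shatter functions of all the $\psi_J$. Put
$$L=D+1,\qquad N=L^{2^n}+1,\qquad h=\rho L^D+1\in B,\qquad \rho'=(2Lh)^n/\eps_n\in B.$$
We show that $N$ and $\rho'$ satisfy Definition~\ref{thin}.

Suppose instead that, for some $t$ with $\det G(t)\ne0$, there are $N$ tight boxes with pairwise distances greater than $\rho'$. By the Erd\H{o}s--Szekeres theorem, any $q^2+1$ real numbers contain a monotone subsequence of length $q+1$. Applying this to each coordinate in turn, we find boxes $w^0,\dots,w^L$ among ours and a set $J$ such that $w_i^j$ is nondecreasing in $j$ for $i\in J$ and nonincreasing in $j$ for $i\notin J$.

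For $1\le j\le L$, let $\hat w^j$ be the coordinatewise maximum of $w^{j-1}$ and $w^j$. It exceeds one of these two tight boxes by a factor greater than $\rho'$ in some coordinate, so
$$\prod_i\hat w_i^j>\rho'\eps_n|\det G|=(2Lh)^n|\det G|.$$
By (M1) there is a nonzero $v_j\in\Z^n$ with $|Gv_j|<\hat w^j/(2Lh)$. For $c\in\{0,\dots,h-1\}^L$ and $0\le j\le L$, put
$$x_c=\sum_{l=1}^Lc_lv_l,\qquad y_c^j=\sum_{l=1}^jc_lv_l.$$
If $i\in J$ and $l\le j$, then $\hat w_i^l=w_i^l\le w_i^j$. If $i\notin J$ and $l>j$, then $\hat w_i^l=w_i^{l-1}\le w_i^j$. Summing over $l$ gives
$$|g_iy_c^j|<w_i^j/2\quad(i\in J),\qquad|g_i(x_c-y_c^j)|<w_i^j/2\quad(i\notin J).$$
Let $a_i^j$ be the largest integer less than $w_i^j/2$. Then $y=y_c^j$ satisfies $\kappa_J(x_c,y,a^j)$. It is the only solution, since the difference $d$ of two solutions satisfies $|Gd|<w^j$. Consequently, for $1\le j\le L$ and $0\le q<h$,
$$\psi_J(x_c;a^{j-1},a^j,qv_j)\iff c_j=q.$$
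The $h^L$ points $x_c$ thus have distinct traces on a set of at most $Lh$ tuples. So $h^{D+1}\le\rho\,(Lh)^D$, that is, $h\le\rho L^D$. This contradicts the definition of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{upper} gives (1)$\Rightarrow$(2), and Lemma~\ref{lower} gives (2)$\Rightarrow$(3). Lemmas~\ref{thinframes} and~\ref{induct}, with $S=\Z^X$, give (3)$\Rightarrow$(1).
\end{proof}

\subsection{Proofs of Theorem~\ref{adjoin} and Corollary~\ref{second}}

We have to construct $B$-frames inside $B[u]$. Given a norm on $\R^n$, the \emph{defect} of a nonsingular matrix $V$ with columns $v_j$ is
$$\dfc(V)=\frac{\|v_1\|\cdots\|v_n\|}{|\det V|}.$$
Let $Y$ be an indeterminate. For a matrix $V$ over $B[Y]$, let $V_t$ be the matrix over $\Z[Y]$ obtained by evaluating the coefficients at $t$, and let $V(t)$ be the integer matrix $V_t(u(t))$.

\begin{lem}\label{reduce}
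For every $n\times n$ matrix $V$ over $B[Y]$ and every $d\in\N$, there are $\rho\in B$ and a finite set $\cF$ of $n\times n$ matrices over $B[Y]$ with the following property. If $\deg\det V_t\le d$ and $\det V(t)\ne0$, then for every norm on $\R^n$ some $U\in\cF$ satisfies
$$0<|\det U(t)|\le\rho(t),\qquad\dfc(U(t))\le n^d\dfc(V(t)).$$
\end{lem}

\begin{proof}
We use induction on $d$, for all $V$ at once. Let $\Delta$ be $\det V$ with the terms of degree greater than $d$ deleted, and let $a\in B$ be its coefficient of $Y^d$. If $d=0$, take $\cF=\{V\}$ and $\rho=1+a^2$.

Let $d>0$. Pseudo-division gives $e\ge1$ and matrices $Q,P$ over $B[Y]$ such that
$$a^e\adj V=\Delta Q+P$$
and the entries of $P$ have degree less than $d$. Put $W=a^e\,\mathrm{Id}-VQ$. Let $V^{jk}$ be $V$ with its $j$th column replaced by the $k$th column of $W$. Let $\cF$ consist of $V$ and the matrices supplied by the induction hypothesis for $(V,d-1)$ and for all $(V^{jk},d-1)$. Let $\rho$ dominate $|a|^{en}$ and the corresponding bounds.

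Fix $t$ as in the statement, and a norm. If $a(t)=0$, the case $(V,d-1)$ applies, so assume $a(t)\ne0$. Since $\det V_t=\Delta_t$, we have
\begin{equation}\label{cramer}
\adj(V_t)\,W_t=P_t.
\end{equation}

\textbf{Case 1: $P(t)=0$.} Then $W(t)=0$, so $V(t)Q(t)=a(t)^e\,\mathrm{Id}$. Thus $\det V(t)$ divides $a(t)^{en}\neq0$, and $U=V$ works.

\textbf{Case 2: the $k$th column of $P(t)$ is nonzero for some $k$.} Let $v_1,\dots,v_n$ be the columns of $V(t)$. By \eqref{cramer}, the $k$th column of $W(t)$ is $v=\sum_jc_jv_j$, where $c_j=P_{jk}(t)/\det V(t)$. Choose $j$ maximizing $|c_j|\,\|v_j\|$. Then $c_j\ne0$, $\|v\|\le n|c_j|\,\|v_j\|$ and $\det V^{jk}(t)=c_j\det V(t)$. Hence $\dfc(V^{jk}(t))\le n\dfc(V(t))$. By \eqref{cramer} and Cramer's rule, $\det V_t^{jk}$ is the $(j,k)$ entry of $P_t$, which has degree less than $d$. So the case $(V^{jk},d-1)$ supplies $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adjoin}]
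By Lemma~\ref{induct}, it suffices to show that $R=B[u]$ has $B$-frames in $R$. Given an $n\times n$ matrix $G$ over $R$, choose $V$ over $B[Y]$ with $V(t)=\adj G(t)$ for all $t$. Choose $d\ge\deg\det V$, and take $\cF$ and $\rho$ from Lemma~\ref{reduce}.

Fix $t$ with $\det G(t)\ne0$ and a tight box $w$. Use the norm
\begin{equation}\label{norm}
\|y\|=\max_i|g_iy|/w_i,
\end{equation}
where the $g_i$ are the rows of $G$. The $j$th column of $\adj G$ has norm $|\det G|/w_j$, so
$$\dfc(V(t))=\frac{|\det G|}{w_1\cdots w_n}\le\frac1{\eps_n}.$$
Hence some $U\in\cF$ is nonsingular at $t$ and has the product of its column norms at most $n^d\rho(t)/\eps_n$. Each factor is at least $1$, because $w$ is empty. So every column $v$ of $U(t)$ satisfies $|Gv|\le(n^d\rho(t)/\eps_n)\,w$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{second}]
(1) For $i\ne j$ and a choice of sign, consider the set of $t$ with $|t_i|\ge\pm t_j\ge|t_l|$ for all $l\ne i$. These finitely many sets cover $X$ and are defined by quantifier-free $\cL_R$-sentences, so we may work on one of them. There $q=2\pm t_j\in R$ equals $\mu+2$. Apply Theorem~\ref{adjoin} with $B=\Z[t_l:l\ne i]$ and $u=t_i$. On our set, each resulting bound $\rho\in B$ is less than $q^e$ for some constant $e$. Replace each quantified variable $z$ by $z_0+qz_1+\dots+q^{e-1}z_{e-1}$, with digits ranging over $\{0,\dots,q-1\}$, and keep the condition $z\le\rho$ inside the formula.

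(2) By Theorem~\ref{main}, $R$ is $\Z[\beta]$-thin. Apply Example~\ref{cf} with $a=t_1$ and $b=t_2$. For $F_{j+1}/F_j$ we have $\ell=j-2$. By \eqref{length}, a fixed polynomial in $\beta(t)$ is at least $2^{\lfloor(j-2)/(2N)\rfloor}$ at these points. Since $\mu(t)=F_j\le2^j$, the claim follows.
\end{proof}

\begin{example}\label{tower}
Let $X=\{2,3,\dots\}$ and $u=(t^t)!$. Then $R=\Z[t,u]$ is $\Z$-thin, although $t$ and $u$ are algebraically independent.

Indeed, fix $G$ and run the proof of Theorem~\ref{adjoin} with $B=\Z[t]$. For each $t$ and each tight box we get $U$ from a fixed finite set, with $0<|\det U(t)|\le\rho(t)$ and with bounded defect in the norm \eqref{norm}. As $u$ outgrows all polynomials, for large $t$ this forces $\det U$ to be free of $Y$. Also $\det U(t)$ divides $u(t)$ once $\rho(t)\le t^t$. Let $U_0$ be the matrix over $\Z[t]$ obtained from $U$ by setting $Y=0$. Then $\det U_0=\det U$, and
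$$E=U(t)U_0(t)^{-1}=\mathrm{Id}+\bigl(U(t)-U_0(t)\bigr)U_0(t)^{-1}$$
is an integer matrix of determinant $1$. In the norm $y\mapsto\|Ey\|$, the matrix $U_0(t)$ has bounded defect. Apply Lemma~\ref{reduce} to $U_0$ and this norm, with $\Z$ and $t$ in place of $B$ and $u$. We get $U_1$ from a fixed finite set such that $EU_1(t)$ is nonsingular, with determinant and defect bounded by constants. Its columns therefore have bounded norm, and it depends only on $t$, $U$ and $U_1$. For the finitely many small $t$, the matrix $\adj G(t)$ has the same properties. So $R$ has $\Z$-frames in $\Z^X$, and Lemma~\ref{induct} and Theorem~\ref{main} apply.
\end{example}

\subsection{Proof of Theorem~\ref{qe}}

By Theorem~\ref{main}, condition (1) holds exactly when $R$ is $\Z$-thin, and exactly when each shatter function has a polynomial bound independent of $t$. By the Sauer--Shelah lemma, which says that VC-dimension at most $D$ implies $\pi(m)\le(m+1)^D$, the latter is equivalent to (2).

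(1)$\Rightarrow$(3). By Lemmas~\ref{thinframes} and~\ref{induct}, every formula is equivalent to some $\exists y\,\varphi(x,y)$ with $\varphi$ separated, where $B=\Z$ and $S=\Z^X$. Write out the bounded quantifiers as finite conjunctions and disjunctions. The right side of each inequality becomes a closed term, whose value is an element of $\Z^X$.

(3)$\Rightarrow$(4). Let $G$ be $n\times n$ with rows $g_i$. Being a relative minimum of $G$ is expressed by an $\cL_R$-formula in $v$. By (3), it is equivalent to a disjunction of $k$ formulas, each asserting that some $y\in\Z^q$ satisfies a system of linear inequalities in $(v,y)$. Here $k$ and $q$ do not depend on $t$.

Suppose that $\det G(t)\neq0$ and $G(t)$ has more than $k3^n2^{n+q}$ relative minima. Then there are two of them, $v\ne v'$, with witnesses $y,y'$ for the same system, such that $(v,y)\equiv(v',y')\pmod2$ and $g_iv$, $g_iv'$ have the same sign in $\{-,0,+\}$ for each $i$. The midpoint is an integer solution of that system, so $v''=(v+v')/2$ is a relative minimum. But $d=(v-v')/2$ is a nonzero integer vector with $|g_id|\le|g_iv''|$ for all $i$, and the inequality is strict when $g_iv\ne0$. This is a contradiction.

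(4)$\Rightarrow$(1). Let $M$ bound the number of relative minima of $G(t)$, and fix $t$ with $\det G(t)\ne0$. For each nonzero integer vector $d$ there is a relative minimum $v$ with $|Gv|\le|Gd|$. Let $A_i$ be the set of values of $|g_iv|$ at relative minima $v$.

Given a tight box $w$, let $w_i'$ be the least element of $A_i$ that is at least $w_i$. This exists: taking $d$ to be the $i$th column of $\adj G$ gives a relative minimum $v$ with $Gv$ on the $i$th axis, and $|g_iv|\ge w_i$ because $w$ is empty. The box $w'$ is empty, since a relative minimum with $|Gv|<w'$ would satisfy $|Gv|<w$. By (M1) and tightness, $\eps_nw'\le w\le w'$. There are at most $M^n$ possibilities for $w'$, and two tight boxes with the same $w'$ are at distance at most $1/\eps_n$. So $R$ is $\Z$-thin. \qed

\begin{remark}\label{ultra}
The proofs of Theorems~\ref{main} and~\ref{qe} treat one value of $t$ at a time, and each instance of a conclusion uses only finitely many instances of the hypothesis. They therefore remain valid if ``for all $t$'' means ``for all $t$ in some member of $\mathcal U$'', where $\mathcal U$ is a fixed ultrafilter on $X$. Let $\mathcal M$ be the corresponding ultraproduct of the $\cL_R$-structures on $\Z$. By \L{}o\'s's theorem, the following are then equivalent: $\mathcal M$ is NIP; the theory of $\mathcal M$ with all elements named is model complete; every matrix over $R$ that is nonsingular in $\mathcal M$ has finitely many relative minima in $\mathcal M$.
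\end{remark}

\end{document}
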